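\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sD}{\mathscr{D}}
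\newcommand{\fS}{\mathfrak{S}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cum}[1]{\langle #1\rangle}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}
\title[Refined topological recursion beyond admissibility]{Refined Topological Recursion beyond Admissibility\\ --- existence on every spectral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We formulate and solve refined loop equations, for any value of the refinement parameter, on every compact irreducible spectral curve. The degree, the genus, the base curve, the ramification and the singularities are all arbitrary. The solutions give symmetric residue-free multidifferentials. Those with vanishing $\cA$-periods are classified by symmetric tensors in $\delta$ variables, where $\delta$ is an explicit sum of local invariants. For hyperelliptic curves, it follows that Osuga's original equations are solvable exactly when the curve has no cusp, and that at a cusp only one of his conditions has to be relaxed.
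\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The aim of this paper is to prove an existence theorem for refined loop equations that places no local restriction on the spectral curve, and to describe all the solutions.

Even the unrefined \emph{topological recursion} \cite{EO07,BE13} needs such restrictions. Suppose that $x=z^e$ and $\omega_{0,1}\sim z^{s-1}dz$ near a ramification point, with $s>0$ coprime to $e$. The recursion then gives symmetric multidifferentials only if $e\equiv\pm1 \bmod s$ \cite{BBCCN24,BBCKS23}. This \emph{admissibility} condition already excludes the cusp $y^2=x^3$. One way around it is to change the recursion \cite{ABDKS25}. Another, which is the closest to ours, is due to Borot, Bouchard and Datta \cite{BBD26}. They attach a partition and zero-mode shifts to each ramification point, and obtain weaker loop equations whose solutions depend on a free initial condition, as in \cite{BS17}. Their construction uses twisted modules of $\mathcal W(\mathfrak{gl}_r)$ at the self-dual level, where the refinement parameter $\sQ$ is zero.

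The \emph{refined} theory began with the work of Chekhov and Eynard on $\beta$-ensembles \cite{CE06}, and was made geometric by Kidwai and Osuga \cite{KO22}. Osuga \cite{Osu23} defined refined loop equations on every, possibly singular, hyperelliptic curve. His Theorem 1.1 gives a unique solution in genus zero, and at the first stable level in any genus. His Conjecture 1.2 asks for all genera, and his Appendix A.3 proposes to use $\mathcal W$-fields in higher degree. Two matrix models of genus one are treated in \cite{CHS26}.

For $\sQ\neq0$ the $\mathcal W$-fields are not symmetric in the sheets, so twisted free-field modules are not available. Our approach avoids them, and also avoids checking the symmetry of a recursion formula. We regard the equations for one correlator, in all of its $n$ arguments at once, as an additive Cousin problem on the $n$-th power of the base curve. The operator product expansion solves this problem locally outside codimension three, and the global obstruction vanishes by the residue theorem.

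Section \ref{sec:def} defines refined spectral curves and their loop equations. In Section \ref{sec:prop} we prove existence, derive a linear loop equation and classify the normalised solutions. Section \ref{sec:hyp} specialises to hyperelliptic curves. Local computations are collected in Appendix \ref{sec:app}.

\subsection{Summary of Results}

The formalism has three ingredients.
\begin{description}
\item[Input] A branched covering $\pi:\Sigma\to C$ of compact connected Riemann surfaces, and a meromorphic differential $\omega_{0,1}$ that separates the points of a generic fibre. One also chooses a Torelli marking and some local data, which always exist (Definition \ref{def:RSC}).
\item[Equation] The correlators of the quantum Miura operator must descend to $C$, and its local factors must have prescribed singularities (Definition \ref{def:RLE}).
\item[Recursion] The equations determine $\omega_{g,n}$ from lower values of $2g-2+n$ up to finitely many constants. Apart from the $\cA$-periods, these constants are counted by the \emph{defect} $\delta=\sum_b\delta_b$, given by \eqref{defect}.
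\end{description}
For example, $\delta_b=\frac12(e'-1)(s-e'-1)$ if $s>0$ is coprime to $e$ and $e'$ is the remainder of $e$ modulo $s$. In this case the defect vanishes precisely when the point is admissible.

\begin{thm}[Theorem \ref{thm:exist}, Corollary \ref{cor:omega} and Theorem \ref{thm:norm}]\label{thm:intro1}
Fix any $\sQ\in\bC$ and any refined spectral curve, and let $\tilde g$ be the genus of $\Sigma$.
\begin{itemize}
\item[{\bf (A):}] The refined loop equations have a solution, and every solution up to a given level extends to all levels. The extensions of type $(g,n)$ form an affine space over $\Sym^nV$, where $\dim V=\tilde g+\delta$.
\item[{\bf (B):}] For every solution, the $\omega_{g,n}$ with $2g-2+n>0$ are symmetric residue-free multidifferentials on $\Sigma^n$, with no pole along the diagonals.
\item[{\bf (C):}] For fixed unstable correlators, the solutions normalised along the $\cA$-cycles are in bijection with arbitrary sequences of tensors $f_{g,n}\in\Sym^n\bC^\delta$, $2g-2+n>0$.
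\end{itemize}
\end{thm}

The main point is that $\delta$ may be positive: admissibility governs uniqueness, and is not needed for existence. The choice $f_{g,n}=0$ defines a refined topological recursion on every spectral curve.

We say that a hyperelliptic curve has a \emph{cusp} at a ramification point if $\omega_{0,1}$ vanishes there to order $s-1\geq4$.

\begin{thm}[Theorem \ref{thm:hyp}]\label{thm:intro2}
Consider a hyperelliptic refined spectral curve of any genus, with $x$ chosen so that $\omega_{0,1}$ does not vanish at a ramification point over $x=\infty$. The loop equations of \cite{Osu23} have a solution if and only if there is no cusp. They are solvable on every such curve once the differential $R^{\sQ}_{g,n}$ of \cite{Osu23} is allowed a pole of order $s-3$ at each cusp.
\end{thm}

Thus cusps must be excluded from Theorem 1.1 and Conjecture 1.2 of \cite{Osu23}. The obstruction is the known unrefined one \cite{BBCCN24}. What we add at a cusp is a solution to all orders for $\sQ\neq0$.

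\subsection{Further Directions}
\begin{itemize}
\item We do not prove that $\delta_b$ is the least possible number of free parameters. We expect that it can be lowered at some poles of $\omega_{0,1}$ with $\gcd(e,s)>1$.
\item We do not treat the dilaton equation or free energies. For $\delta>0$ the former should constrain the tensors $f_{g,n}$.
\item Our local data resemble the colours of \cite{BBD26}, but we have not matched the two formalisms at $\sQ=0$. A refinement of their graph sums would be useful.
\end{itemize}

\section{Definitions}\label{sec:def}

Throughout, $\sQ\in\bC$ is fixed, $\hbar$ is a formal variable, and $\epsilon:=\hbar\sQ$.

\subsection{Refined Spectral Curve}

Let $\pi:\Sigma\to C$ be a holomorphic map of degree $r\geq2$ between compact connected Riemann surfaces, and let $\omega_{0,1}$ be a meromorphic differential on $\Sigma$. We write $\omega_{0,1}=y\,dx$ and $\partial=d/dx$ in a local coordinate $x$ on $C$. We assume that $y$ takes $r$ distinct values on a generic fibre. This only says that $\Sigma$ is birational to its image in $T^*C$.

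Let $S\subset C$ be a finite set outside which $\pi$ is unramified and the values of $y$ on each fibre are finite and distinct. Fix a coordinate $x$ centred at each $a\in S$. Near $b\in\pi^{-1}(a)$ write $x=z^e$, and let $q(x)$ be the average of $y$ over the $e$ local sheets. For $e\geq2$ we expand
\begin{equation}
(y-q)\,dx=\sum_{j\geq s}t_jz^{j-1}dz,\qquad t_s\neq0 .
\end{equation}
Then $e\nmid s$. For $e=1$ we put $s=1$. We call $b$ \emph{tame} if $s>0$ and \emph{wild} if $s<0$. To a tame point we attach the partition
\begin{equation}
(m_1,m_2,\dots)=(s,\dots,s,e')\ \text{ of }e,\qquad 0\leq e'<s,
\end{equation}
omitting the last part if $e'=0$.

\begin{defin}\label{def:RSC}
A \emph{refined spectral curve} consists of:
\begin{itemize}
\item $(\Sigma,\pi,\omega_{0,1})$, the set $S$ and the local coordinates as above;
\item a canonical basis $(\cA_i,\cB_i)$ of $H_1(\Sigma,\bZ)$;
\item an ordering of the set $\pi^{-1}(a)$ for each $a\in S$;
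\item a number $\lambda_{b,i}\in\bC$ for each part $m_i$ at each tame point $b$, subject to
\begin{equation}\label{fuchs}
\sum_b\rho_b=0,\qquad \rho_b:=\sum_im_i\lambda_{b,i}-\frac{\sQ}{2}\Big(e^2-\sum_im_i^2\Big).
\end{equation}
\end{itemize}
\end{defin}

We put $\rho_b=0$ at wild points. The orderings and the $\lambda_{b,i}$ generalise the data $\widetilde\cP_+$ and $\mu_p$ of \cite{Osu23}. We denote by $B$ the fundamental bidifferential of $\Sigma$ with vanishing $\cA$-periods.

Let an $e$-th root of unity $\zeta$ act by $z\mapsto\zeta z$. The \emph{defect} of $b$ is
\begin{equation}\label{defect}
\delta_b:=\begin{cases}\frac12\big(\iota+(e'-1)(s-e'-1)\big)&\text{if $b$ is tame},\\[2pt] \frac12\big(\iota+1-\gcd(e,s)\big)&\text{if $b$ is wild},\end{cases}
\end{equation}
where $\iota:=\sum_{\zeta\neq1}\big(\ord_z(\omega_{0,1}-\zeta^*\omega_{0,1})-s+1\big)$. We set $\delta:=\sum_b\delta_b$. Note that $\iota\geq\gcd(e,s)-1$, with equality if and only if $\gcd(e,s)=1$ or $t_{s+1}\neq0$.

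\subsection{Correlators and Fields}

Let $\hS$ be the smooth compactification of the space of ordered fibres $p=(p^1,\dots,p^r)$ of $\pi$ over $C\setminus S$. This is the cameral cover, and it may be disconnected. We write $y_i(p)=y(p^i)$, and $(wp)^i=p^{w(i)}$ for $w\in\fS_r$.

Our unknowns are meromorphic multidifferentials $G_{g,n}=\big(G^{i_1\cdots i_n}_{g,n}(p_1,\dots,p_n)\big)$ on $\hS^n$, for $2g\in\bZ_{\geq0}$ and $n\geq1$, with indices in $\{1,\dots,r\}$. They are symmetric in the pairs $(p_j,i_j)$. In charts we divide them by $dx_1\cdots dx_n$ and treat them as functions. The one exception to the tensorial transformation rule is that, in another coordinate $\tilde x$,
\begin{equation}\label{conn}
\tilde G^i_{\frac12,1}\,d\tilde x=G^i_{\frac12,1}\,dx+\sQ\Big(i-\frac{r+1}{2}\Big)\,d\log\frac{dx}{d\tilde x}.
\end{equation}
The \emph{level} of $(g,n)$ is $2g-2+n$, and $(g,n)$ is \emph{stable} if the level is positive. We always take
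\begin{equation}
G^i_{0,1}(p)=\omega_{0,1}(p^i),\qquad G^{ij}_{0,2}(p_1,p_2)=B(p_1^i,p_2^j),
\end{equation}
and we impose the following pole structure.
\begin{description}
\item[L0] $G_{g,n}$ has poles only where some $p_j$ lies over $S$, or $p_j=wp_l$ with $j\neq l$ and $w\neq1$. The only exception is the term $\delta_{ij}(x_1-x_2)^{-2}$ of $G^{ij}_{0,2}$ at $p_1=p_2$.
\end{description}

A \emph{field} is a polynomial in the letters $\partial^mJ_i$ and in $\hbar$, with coefficients meromorphic in $x$. The \emph{correlator} of $n$ fields is multilinear, and for monomials it is defined as follows. Sum over all set partitions of their letters that connect the $n$ monomials. To a block of $m$ letters assign $\sum_h\hbar^{2h-2+2m}G_{h,m}$, with the indices, derivatives and points given by the letters, and multiply over blocks. For a block made of two letters of the same monomial, first drop the term $\delta_{ij}(x_1-x_2)^{-2}$. We write the result as
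\begin{equation}
\cum{F_1(p_1)\cdots F_n(p_n)}=\sum_g\hbar^{2g-2+2n}\cum{F_1\cdots F_n}_g .
\end{equation}
This is the formula of \cite{LS59} for cumulants of products. The corresponding \emph{moments} are obtained by dropping the connectedness condition. We use three standard properties.

\begin{description}
\item[C1] The same formula holds if only some of the fields are expanded into letters, each of the others being treated as one letter.
\item[C2] Let $\D F$ be the linearisation of $F|_{\hbar=0}$ at $J_i=y_i$. For $(g,n)\neq(0,1)$,
\[
\cum{F_1\cdots F_n}_g=(\D F_1\otimes\cdots\otimes\D F_n)\,G_{g,n}+(\text{terms built from lower levels}).
\]
Indeed, $g$ is the sum of the genera of the blocks, the first Betti number of the incidence graph, and half the explicit power of $\hbar$. A block of $m$ letters that meets $n'$ fields creates at least $m-n'$ loops. Its level is therefore at most $2g-2+n-(m-n')-(n-n')$. The same count applies in {\bf C1}.
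\item[C3] Wick's theorem with the contraction $\hbar^2\delta_{ij}(x_1-x_2)^{-2}$ gives the operator product expansion (OPE)
\begin{equation}\label{OPE}
F_1(x_1)F_2(x_2)=\hbar^2\sum_{t\geq1}\frac{O_t(x_2)}{(x_1-x_2)^t}+\no{F_1F_2}(x_2)+O(x_1-x_2),
\end{equation}
which holds inside moments at $p_1=p_2$. Let $F_I=F_3\cdots F_n$. The polar coefficients of $\cum{F_1F_2F_I}_g$ along $p_1=p_2$ are then $\cum{O_tF_I}_g$. Moreover, $\cum{\no{F_1F_2}F_I}_g$ is the constant term at $p_1=p_2$ of
\[
\cum{F_1F_2F_I}_{g-1}+\sum_{g_1+g_2=g,\ I_1\sqcup I_2=I}\cum{F_1F_{I_1}}_{g_1}\cum{F_2F_{I_2}}_{g_2},
\]
an expression that involves no higher level.
\end{description}

\subsection{Refined Loop Equations}

Define the fields $U_k$ by the quantum Miura operator \cite{FL88}
\begin{equation}
L:=(\epsilon\partial-J_r)\cdots(\epsilon\partial-J_1)=\sum_{k=0}^rU_k\,(\epsilon\partial)^{r-k}.
\end{equation}
No index is repeated in a monomial of $U_k$, so no singular term is ever dropped from its correlators. By \eqref{conn}, $L$ transforms as an operator from $\frac{1-r}2$-densities to $\frac{1+r}2$-densities.

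For $a\in S$, the ordering $b_1,\dots,b_l$ of $\pi^{-1}(a)$ cuts $\{1,\dots,r\}$ into consecutive intervals whose lengths are the ramification orders. Accordingly $L=L_{b_l}\cdots L_{b_1}$. Let $\Delta_a$ be a small disc around $a$. Let $\hS_a$ be the set of $p$ over $\Delta_a$ such that $p^j$ is near $b$ whenever $j$ is in the interval of $b$. We now define fields $X_{b,1},\dots,X_{b,e}$.

Suppose first that $b$ is tame. Give each pair $(i,l)$ with $0\leq l<m_i$ the \emph{exponent} $\nu=\hbar\lambda_{b,i}+l\epsilon$ and the \emph{height} $h=m_i-l$. Number the $e$ pairs so that $h_1\leq\dots\leq h_e$, and put $n_k:=k-h_k$. With $\theta:=x(\epsilon\partial-q)$, we set
\begin{equation}\label{tame}
x^eL_b=\prod_{t=1}^e(\theta-\nu_t)+\sum_{k=1}^ex^{h_k}X_{b,k}\prod_{t>k}(\theta-\nu_t).
\end{equation}
For holomorphic functions $X_{b,k}$, this is the form of an operator with prescribed generalised exponents in the sense of Oshima \cite{Osh12}.

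Suppose next that $b$ is wild. Put $\alpha:=1-s/e>1$ and $n_k:=\lceil(k-1)\alpha\rceil$. Let $\sum_kc_k(x)Y^{e-k}$ be the monic polynomial whose roots are the $e$ local values of $y-q$. We set
\begin{equation}\label{wild}
L_b=(\epsilon\partial-q)^e+\sum_{k=1}^e\big(c_k+x^{-n_k}X_{b,k}\big)(\epsilon\partial-q)^{e-k}.
\end{equation}

In both cases $n_1=0$. If $j$ runs over the interval of $b$ and $\mathsf e_k$ is the $k$-th elementary symmetric polynomial, then
\begin{equation}\label{Xcl}
X_{b,1}=-\sum_j(J_j-q)+\frac{\hbar\rho_b}{x},\qquad
X_{b,k}|_{\hbar=0}=x^{n_k}\mathsf e_k(q-J)+(\text{a function of }x).
\end{equation}

\begin{defin}\label{def:RLE}
The \emph{refined loop equations of type $(g,n)$} are {\bf L0} together with the following conditions, for all indices of the fields $J$.
\begin{description}
\item[L1] $\cum{U_k(p_1)J(p_2)\cdots J(p_n)}_g$ is $\fS_r$-invariant in $p_1$.
\item[L2] For $a\in S$ and $p_1\in\hS_a$, the correlator $\cum{X_{b,k}(p_1)J(p_2)\cdots J(p_n)}_g$ descends to a function of $x_1\in\Delta_a$, which has no pole at $a$ for generic $p_2,\dots,p_n$.
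\end{description}
\end{defin}

Condition {\bf L1}, imposed up to any given level, does not depend on the chart. We write $U=(U_1,\dots,U_r)$, and $X$ for the vector of the $r$ fields $X_{b,k}$ over $a$. For $a\notin S$ we let $\hS_a$ be any one sheet of $\hS$ over a small disc $\Delta_a$, and put $X:=J$. The matrices $\D U$ and $\D X$ are invertible away from $S$, by the Vandermonde determinant.

\section{Properties}\label{sec:prop}

\subsection{Two local lemmas}

We identify a differential $v$ on $\Sigma$ with the vector $(v(p^i))_i$ on $\hS$, and likewise in several variables. For $b$ over $S$, let $E_b$ be the space of meromorphic germs $v$ at $b$ such that every $\D X_{b,k}(v)$ is holomorphic. The next two lemmas are proved in Appendix \ref{sec:app}.

\begin{lem}\label{lem:E}
The holomorphic germs form a subspace of $E_b$ of codimension $\delta_b$. Every $v\in E_b$ has holomorphic trace, and hence no residue. The correlators $G_{0,1}$ and $G_{0,2}$ satisfy the refined loop equations.
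\end{lem}

\begin{lem}\label{lem:closure}
The coefficients $O_t$ of the OPE of $U_k$ and $U_l$ are $\bC[\hbar]$-linear combinations of normally ordered monomials in the $\partial^mU_j$. The same holds for $X_{b,1},\dots,X_{b,e}$, with coefficients that are polynomial in $\hbar$ and \emph{holomorphic} at $x=0$.
\end{lem}

Let $E\supset\pi_*K_\Sigma$ be the locally free sheaf on $C$ obtained by allowing the germs $E_b$, and let $V:=H^0(C,E)$. Since these germs have no residues, $\dim V=\tilde g+\delta$. Consider the maps
\begin{equation}\label{H1}
H^1(\Sigma,K_\Sigma)\longrightarrow H^1(C,E)\xrightarrow{\ \mathrm{tr}\ }H^1(C,K_C).
\end{equation}
The first is onto, because $E/\pi_*K_\Sigma$ is torsion, and the composite is bijective. Hence $\mathrm{tr}$ is bijective.

\subsection{Existence of solutions}

\begin{thm}\label{thm:exist}
Let $\chi\geq0$, and suppose that the correlators of level less than $\chi$ satisfy the refined loop equations. For each $(g,n)\neq(0,2)$ of level $\chi$, the symmetric solutions $G_{g,n}$ of the equations of type $(g,n)$ form a non-empty affine space over $\Sym^nV$.
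\end{thm}

We keep these hypotheses throughout this subsection. A \emph{local solution} over an open set $O\subset C^n$ is a meromorphic candidate for $G_{g,n}$ on the preimage of $O$. It need not be symmetric, but it must satisfy {\bf L0}, and also {\bf L1} and {\bf L2} with each argument in the role of $p_1$.

Let $F$ be some $U_k$, respectively some $X_{b,k}$. Call a correlator containing $F(p_1)$ \emph{good} if it has the property required in {\bf L1}, respectively {\bf L2}.

\begin{lem}\label{lem:spect}
Every correlator of level less than $\chi$ that contains $F(p_1)$ is good. At level $\chi$, for any fields $F_2,\dots,F_n$, the following difference is good:
\[
\cum{FF_2\cdots F_n}_g-(1\otimes\D F_2\otimes\cdots\otimes\D F_n)\cum{FJ\cdots J}_g .
\]
\end{lem}
\begin{proof}
Expand all fields except $F$, by {\bf C1}. In each term exactly one factor depends on $p_1$. It is some $\cum{FJ\cdots J}_h$, differentiated in the other arguments and restricted to diagonals along which it is regular. These operations preserve goodness. By {\bf C2} this factor has level less than $\chi$, except in the terms that we subtracted.
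\end{proof}

Let $K^U$ and $K^X$ be the $n$-point correlators $\cum{U\cdots U}_g$ and $\cum{X\cdots X}_g$, computed with $G_{g,n}$ replaced by zero. Discs with distinct centres are always taken disjoint.

\begin{lem}\label{lem:polar}
Let $n\geq2$.
\begin{enumerate}
\item The polar coefficients of $K^U$ along $p_1=p_2$ are $\fS_r$-invariant in each of $p_2,\dots,p_n$.
\item Let $a\in S$ and $\xi_3,\dots,\xi_n\notin S$. On $\hS_a^2\times\prod_j\hS_{\xi_j}$, the polar coefficients of $K^X$ along $p_1=p_2$ descend to holomorphic functions on $\Delta_a\times\prod_j\Delta_{\xi_j}$.
\end{enumerate}
\end{lem}
\begin{proof}
By {\bf C3} the coefficients are correlators of level $\chi-1$ containing $O_t$. Fields $X_{b,k}$ with different $b$ have no singular OPE. So Lemma \ref{lem:closure} and {\bf C3} express the coefficients through correlators of $U$ alone, or of $X$ alone, of level less than $\chi$. The operations involved are products, derivatives, multiplication by holomorphic functions of $x$, and constant terms along diagonals.

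These lower correlators descend to $C$ in every argument by Lemma \ref{lem:spect}, which proves (1). In case (2), each of them has an argument over $\Delta_a$. By {\bf L0} and Lemma \ref{lem:spect}, its only poles are the diagonals between arguments in $\Delta_a$. A Laurent coefficient of such a function along one diagonal has poles only on the remaining diagonals. When all these arguments have been merged, no pole is left.
\end{proof}

Let $Z\subset C^n$ be the set of points with at least three coordinates in $S$. It is empty or of codimension three.

\begin{prop}\label{prop:local}
Every $\xi\in C^n\setminus Z$ has a neighbourhood that carries a local solution.
\end{prop}
\begin{proof}
Put $O=\prod_j\Delta_{\xi_j}$ and $\widehat O=\prod_j\hS_{\xi_j}$.

\emph{Step 1.} Suppose that two coordinates of $\xi$, say the first two, equal the same point of $S$. Let $\cX$ be the polar part of $K^X$ along $p_1=p_2$. By Lemma \ref{lem:polar}(2), it is a function on $O$ whose only pole is $x_1=x_2$. In all other cases put $\cX=0$. On $\widehat O$ define
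\[
G:=(\D X^{\otimes n})^{-1}(\cX-K^X).
\]
By {\bf C3}, $K^X$ has no pole along $p_j=p_l$ when $\xi_j=\xi_l\notin S$. Hence $G$ satisfies {\bf L0} on $\widehat O$. With this $G$ we have $\cum{X\cdots X}_g=\cX$.

\emph{Step 2.} Put $\cU:=K^U+\D U^{\otimes n}G$ on $\widehat O$. Since $L$ is the product of the $L_b$, each $U_k$ is a polynomial in the components of $X$ and their derivatives, in which the factors of a monomial involve disjoint sets of the $J_i$. By {\bf C1} and {\bf C2}, $\cU$ is built from $\cX$ and from correlators of $X$ of lower level. All of these descend to $C$, so $\cU$ descends to $O$.

\emph{Step 3.} Extend $G$ to the whole preimage of $O$ by
\begin{equation}\label{invMiura}
G:=(\D U^{\otimes n})^{-1}(\cU-K^U).
\end{equation}
Along $p_j=p_l$, the functions $\cU$ and $K^U$ have the same polar part on $\widehat O$. By Lemma \ref{lem:polar}(1) this remains true on every sheet, so {\bf L0} holds. Now $\cum{U\cdots U}_g=\cU$ is invariant, and Lemma \ref{lem:spect} gives {\bf L1} in each argument.

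\emph{Step 4.} Let $\xi_1\in S$, say. On $\widehat O$ the correlator $\cum{X\cdots X}_g$ is good in $p_1$. By Lemma \ref{lem:spect}, so are $\cum{XJ\cdots J}_g$ and $\cum{XU\cdots U}_g$. The latter is invariant in $p_2,\dots,p_n$, by {\bf L1} and the same lemma, so it is good for $p_2,\dots,p_n$ on all sheets. One more use of the lemma gives {\bf L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $v$ be the difference of two local solutions. By {\bf L1}, the polynomial $\sum_iv^i(p)\prod_{j\neq i}(Y-y_j)$, formed in any one argument, depends only on the fibre. Evaluating at $Y=y_i$ shows that $v$ is a multidifferential on $\Sigma$. Regularity along $p_j=p_l$, for all indices, says that $v$ has no pole where two arguments lie in the same fibre. Then {\bf L2} says that $v$ is a holomorphic section of $E^{\boxtimes n}$. Conversely, any such section may be added to a local solution.

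By Proposition \ref{prop:local}, the local solutions therefore form an $E^{\boxtimes n}$-torsor on $C^n\setminus Z$. Scheja's theorem \cite{Sch61} states that removing an analytic set of codimension at least three from a complex manifold does not change $H^1$ of a locally free sheaf. So the class of the torsor lies in
\[
H^1(C^n,E^{\boxtimes n})=\bigoplus_{j=1}^nV^{\otimes(j-1)}\otimes H^1(C,E)\otimes V^{\otimes(n-j)}.
\]

The first component is detected by restricting to the curves $C\times\{(\xi_2,\dots,\xi_n)\}$, with the $\xi_j$ distinct and outside $S$, and applying the isomorphism $\mathrm{tr}$ of \eqref{H1}. These curves avoid $Z$. The trace of a local solution in its first argument is $-\cum{U_1J\cdots J}_g$. For stable $(g,n)$ it is a holomorphic differential on an open subset of $C$, by {\bf L0}--{\bf L2} and \eqref{Xcl}. Hence the trace of the restricted cocycle is a coboundary. For $(g,n)=(\frac12,1)$ the trace has simple poles with residues $\sum_{\pi(b)=a}\rho_b$. By \eqref{fuchs} some global differential has the same polar parts, and after subtracting it we reach the same conclusion.

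The other components vanish in the same way, so there is a solution over $C^n\setminus Z$. It extends meromorphically across the preimage of $Z$, which has codimension at least two, and {\bf L0}--{\bf L2} persist. The lower correlators are symmetric, so the average of this solution over $\fS_n$ is again a solution. Finally, the symmetric sections of $E^{\boxtimes n}$ form $\Sym^nV$.
\end{proof}

\subsection{Linear loop equation}

In this subsection fields may contain $(J_i-J_j)^{-1}$, or locally defined holomorphic functions of $J$, and may be power series in $\hbar$. Their correlators are defined by Taylor expansion at $J=y$. Only finitely many terms contribute to each order in $\hbar$.

The next result describes a reordering of the factors of $L$. It is a local counterpart of the $R$-matrix of \cite{MO19}.

\begin{prop}\label{prop:LLE}
For each $w\in\fS_r$ there is a field $\Phi^w=\hbar\phi(J)+\sum_{k\geq2}\hbar^k\Phi_k$ such that every solution satisfies
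\begin{equation}\label{LLE}
\cum{J_1(wp_1)J(p_2)\cdots J(p_n)}=\cum{(J_{w(1)}+\partial\Phi^w)(p_1)\,J(p_2)\cdots J(p_n)}.
\end{equation}
The $\Phi_k$ and the partial derivatives of $\phi$ are polynomials in $\partial^mJ_i$ and $(J_i-J_j)^{-1}$. If $w(1)=1$, then $\Phi^w=0$.
\end{prop}
\begin{proof}
Let $\Delta$ be a disjoint union of coordinate discs. A \emph{free system} on $\Delta$ is a symmetric family $G_{h,m}$, holomorphic apart from the usual singular term of $G_{0,2}$ on each disc, such that $y=G_{0,1}$ has distinct entries. We denote the holomorphic parts by $G^{\rm reg}_{h,m}$.

Every free system extends uniquely to the trivial cover $\fS_r\times\Delta$ so that {\bf L0} and {\bf L1} hold and $y_i(wp)=y_{w(i)}(p)$. Indeed, for $G_{0,2}$ one permutes the indices. For the others, \eqref{invMiura} is forced, and Step 3 above uses only {\bf L0} and {\bf L1} at lower levels. A global solution, restricted to small discs around generic points $p_1,\dots,p_n$, is such an extension.

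\emph{Step 1.} Let $\mathcal C(y)$ be the free system with $G^{\rm reg}_{h,m}=0$ for $(h,m)\neq(0,1)$. By uniqueness, different discs are uncorrelated in its extension. By induction on \eqref{invMiura}, the extended correlators are polynomials in the derivatives of $y$ and the $(y_i-y_j)^{-1}$ at their arguments, and in the $(x_j-x_l)^{-1}$. So $\cum{J_1(wp)}$ is the value at $J=y$ of a universal field
\[
J^w=J_{w(1)}+\sum_{k\geq1}\hbar^kJ^w_k.
\]
Covariance under rescaling of $(y,\hbar)$ and of $x$ shows that $J^w_k$ has degree $1-k$ in $J$ and contains $k$ derivatives.

If $w(1)=1$, extend the system of $J_2,\dots,J_r$ alone and leave $J_1$ uncorrelated with it. This preserves all correlators of $U$, so by \eqref{invMiura} it gives the required extension. Hence $J^w=J_1$.

\emph{Step 2.} We prove \eqref{LLE} with $J^w$ in place of $J_{w(1)}+\partial\Phi^w$, for any free system $G$ and with each $p_j$ in its own disc. At a fixed order in $\hbar$, both sides depend on finitely many Taylor coefficients. We may thus assume that, for $(h,m)\neq(0,1)$, we have $G^{\rm reg}_{h,m}\in\Sym^mT$ for a finite-dimensional space $T$ of $\bC^r$-valued functions on $\Delta$.

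Regard $G^{\rm reg}_{h,m}$ as a differential operator with constant coefficients in $\tau\in T$. The moments of $G$ are obtained from those of $\mathcal C(y+\tau)$ by applying
\[
\mathcal T:=\exp\Big(\sum_{(h,m)\neq(0,1)}\frac{\hbar^{2h-2+2m}}{m!}\,G^{\rm reg}_{h,m}(\partial_\tau)\Big)\Big|_{\tau=0}.
\]
Now apply $\mathcal T$ to the moments of the extension of $\mathcal C(y+\tau)$. The resulting cumulants are sums over connected graphs, in which $\tau$-derivatives of the old cumulants are joined by the $G^{\rm reg}_{h,m}$. They have the required expansion in $\hbar$. They satisfy {\bf L0}, because $\partial_\tau$ kills the singular term. They satisfy {\bf L1}, because it is a linear condition on moments. So they form the extension of $G$.

For $\mathcal C(y+\tau)$, the moment of $J_1(wp_1)J(p_2)\cdots J(p_n)$ is the value of $J^w(x_1)J(x_2)\cdots J(x_n)$ at $J=y+\tau$. Applying $\mathcal T$ proves the claim.

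\emph{Step 3.} Put $\sD F(x_2):=\Res_{x_1=x_2}J^w(x_1)F(x_2)$, computed by Wick's theorem. Like every zero mode, $\sD$ commutes with $\partial$ and is a derivation of the normally ordered product. In $\mathcal C(y)$, Step 2 and {\bf L1} give
\[
\cum{J^w(p_1)U_k(p_2)}=\cum{J_1(wp_1)U_k(wp_2)}.
\]
By {\bf C3} the right-hand side has no residue in $x_1$ at $x_2$. Since $y$ is arbitrary, $\sD U=0$. If $\sD J=\hbar^NA+O(\hbar^{N+1})$, the coefficient of $\hbar^N$ in $\sD U$ is the Jacobian of $U|_{\hbar=0}$ applied to $A$. Hence $\sD J=0$.

On the other hand, a single contraction gives
\[
\sD J_i=\hbar^2\,\partial\,\frac{\delta J^w}{\delta J_i},\qquad \frac{\delta}{\delta J_i}:=\sum_m(-\partial)^m\frac{\partial}{\partial(\partial^mJ_i)}.
\]
So $\delta J^w_k/\delta J_i$ is a constant. It has degree $-k$, and therefore vanishes for $k\geq1$. By Euler's identity and integration by parts, $(1-k)J^w_k$ is a total derivative. This gives $\Phi_k$ for $k\geq2$. Finally $J^w_1=\sum_ia_i(J)\partial J_i$, and the vanishing says that $\sum_ia_idJ_i$ is closed. We take $\phi$ to be a local primitive.
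\end{proof}

By the last assertion of Proposition \ref{prop:LLE}, we can define
\begin{equation}
\omega_{g,n}(p_1^1,\dots,p_n^1):=G^{1\cdots1}_{g,n}(p_1,\dots,p_n).
\end{equation}

\begin{cor}\label{cor:omega}
For stable $(g,n)$, $\omega_{g,n}$ is a symmetric residue-free multidifferential on $\Sigma^n$. Its poles lie over $S$, or where two arguments $p_j\neq p_l$ belong to one fibre. Near a generic point of the latter divisor, $\omega_{g,n}=d_jd_lf$ with $f$ meromorphic.
\end{cor}
\begin{proof}
The location of the poles follows from {\bf L0}. Apply \eqref{LLE} with $p_1$ near $p_2$ in $\hS$. The term with $J_{w(1)}$ is holomorphic. By Wick's theorem, the singular part of $\cum{\Phi^w(p_1)J(p_2)\cdots}_g$ is a combination of derivatives of $(x_1-x_2)^{-2}$ with coefficients independent of $x_2$. This gives $f$, and the argument works for all indices of $J(p_2),\dots,J(p_n)$.

It remains to compute the residue at a point $b$ over $a\in S$. Take $p_1\in\hS_a$ and sum \eqref{LLE} over $e$ permutations for which $w(1)$ runs through the interval of $b$. By \eqref{Xcl}, the local trace of $\omega_{g,n}$ equals $-\cum{X_{b,1}J\cdots J}_g$ plus the differential of a sum of terms $\cum{\Phi^wJ\cdots J}_g$. These terms are meromorphic on $\hS_a$, because in a stable correlator $\phi$ enters only through its derivatives. The residue therefore vanishes by {\bf L2}.
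\end{proof}

\subsection{Normalisation and recursion}

Let $\Gamma_b$ be the set of $j\geq1$ such that $E_b$ contains a germ with a pole of order exactly $j+1$. It has $\delta_b$ elements. Let $N$ be the span of the functionals
\[
v\mapsto\oint_{\cA_i}v\quad(1\leq i\leq\tilde g),\qquad v\mapsto\Res_bz^jv\quad(j\in\Gamma_b),
\]
and let $N_\cA\subset N$ be the span of the periods. The residue functionals are triangular on polar parts, so $N\cong V^*$ and $\dim N/N_\cA=\delta$.

\begin{lem}\label{lem:commute}
Elements of $N$ can be applied successively to the arguments of a stable $\omega_{g,n}$. In this process a period commutes with every element of $N$.
\end{lem}
\begin{proof}
Consider the multidifferentials whose poles are as in Corollary \ref{cor:omega} and which are locally of the form $d_jd_lf$ stated there. A contour for one argument can be moved across the fibres of the others without producing residues. So a period of such a multidifferential continues to one of the same kind. The same is true of a residue at $b$.

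A period commutes with a residue at $b$ by Fubini's theorem. For two periods, choose contours whose projections to $C$ cross transversally at generic points, and cut their product into small rectangles with the poles in the interiors. On a rectangle containing a pole the integrand is $d_1d_2f$. There both iterated integrals equal the alternating sum of the values of $f$ at the corners.
\end{proof}

A similar exchange of periods is proved for two matrix models in \cite[Lemma D.2]{CHS26}. Two residues in one fibre need not commute. We therefore work with $\ell^{\otimes n}\omega_{g,n}$, the result of applying the same $\ell\in N$ to all arguments in turn.

\begin{thm}\label{thm:norm}
Fix a solution $G_{\frac12,1}$ of the equations of type $(\frac12,1)$. For each stable $(g,n)$, let $f_{g,n}$ be a homogeneous polynomial of degree $n$ on $N$. There is a unique solution of the refined loop equations such that
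\[
\ell^{\otimes n}\omega_{g,n}=f_{g,n}(\ell)\qquad\text{for all }\ell\in N\text{ and all stable }(g,n).
\]
All stable $\omega_{g,n}$ have vanishing $\cA$-periods in each argument if and only if all $f_{g,n}$ factor through $N/N_\cA$.
\end{thm}
\begin{proof}
The first statement follows from Theorem \ref{thm:exist}, since $\Sym^nV$ is the space of homogeneous polynomials of degree $n$ on $N$. For $A\in N_\cA$, Lemma \ref{lem:commute} gives
\begin{equation}\label{dA}
(n+1)\,\ell^{\otimes n}(A\,\omega_{g,n+1})=\partial_Af_{g,n+1}(\ell).
\end{equation}
So the condition on the $f_{g,n}$ is necessary.

Assume that it holds. Let $\Pi_{g,n}$ be the result of applying $A$ to one argument of $G_{g,n+1}$ that carries the index $1$. For $n=0$ and $g\geq1$ it vanishes by \eqref{dA}. For $n\geq1$ we show $\Pi_{g,n}=0$ by induction on the level. The case $\Pi_{0,1}$ is the normalisation of $B$.

Apply $A$ to one of the fields $J$ in the loop equations of a stable type $(g,n+1)$. In each term, the block containing this field also contains a letter at $p_1$, by connectedness. By induction only the leading term of {\bf C2} survives. Thus $\Pi_{g,n}$ solves the homogeneous equations in each argument, and $\Pi_{g,n}\in\Sym^nV$ as in the proof of Theorem \ref{thm:exist}. It vanishes by \eqref{dA}.
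\end{proof}

This completes the proof of Theorem \ref{thm:intro1}.

\begin{defin}
The \emph{refined topological recursion} is the solution with all $f_{g,n}=0$.
\end{defin}

\begin{rem}
The solution can be computed by residues. Fix generic $p_2,\dots,p_n$. Let $a$ be a point of $S$ or the image of some $p_j$, and in the latter case let $\hS_a$ be the sheet through $p_j$. Define $G^{(a)}$ over $\Delta_a$ by the equation $\cum{X(p_1)J\cdots J}_g=0$ on $\hS_a$, and by {\bf L1} on the other sheets. This uses only lower levels and the inverses of $\D X$ and $\D U$.

By {\bf L0} and {\bf L2}, $v:=\D X^{-1}\cum{XJ\cdots J}_g$ is a section of $E$ near $a$. Since $G_{g,n}-v$ satisfies both defining conditions, it equals $G^{(a)}$. Let $\omega^{(a)}$ be its first component. A normalised differential is determined by its polar parts, so
\begin{equation}\label{RTR}
\omega_{g,n}(p,\dots)\equiv\sum_a\sum_{b\in\pi^{-1}(a)}\Res_{p'=b}\Big(\int_b^{p'}B(p,\cdot)\Big)\,\omega^{(a)}(p',\dots)
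\end{equation}
modulo the $\delta$-dimensional space of normalised elements of $V$. For $\delta=0$ this is a closed recursion formula. In general, \eqref{RTR} in all $n$ arguments determines $\omega_{g,n}$ up to $\Sym^nV$, and $f_{g,n}$ fixes the rest.
\end{rem}

\section{Hyperelliptic curves}\label{sec:hyp}

We recall the setting of \cite[Section 2]{Osu23}. Here $x:\Sigma\to\bP^1$ has degree two, with involution $\sigma$ and ramification set $\cR$, and $\omega_{0,1}=y\,dx$ is anti-invariant. The set $\widetilde\cP_+$ contains one point of each conjugate pair of unramified zeroes or poles of $\omega_{0,1}$. The set $\cR^*$ consists of the ramification points at which $\omega_{0,1}$ is holomorphic. In this section we follow the conventions
\[
\omega_{0,2}(p_0,p_1)=-B(p_0,\sigma p_1),\qquad\omega_{\frac12,1}=\frac{\sQ}{2}\Big(-\frac{dy}{y}+\eta\Big),
\]
where $\eta$ is anti-invariant with at most simple poles, located in $\widetilde\cP_+\cup\sigma\widetilde\cP_+$. For $I=(p_1,\dots,p_n)$ put
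\begin{align*}
Q_{g,n+1}(p_0;I):={}&\sum_{\substack{g_1+g_2=g\\I_1\sqcup I_2=I}}\omega_{g_1,|I_1|+1}(p_0,I_1)\,\omega_{g_2,|I_2|+1}(p_0,I_2)+\omega_{g-1,n+2}(p_0,p_0,I)\\
&+\sum_{j=1}^n\frac{dx_0\,dx_j}{(x_0-x_j)^2}\,\omega_{g,n}(p_0,I\setminus p_j)+\sQ\,dx_0\,d_0\frac{\omega_{g-\frac12,n+1}(p_0,I)}{dx_0}
\end{align*}
and $R^{\sQ}_{g,n+1}:=Q_{g,n+1}/2\omega_{0,1}(p_0)$. For stable types, the loop equations of \cite{Osu23} are the following.
\begin{description}
\item[H1] $\omega_{g,n+1}$ is symmetric, residue-free and normalised along the $\cA$-cycles. Its poles in $p_0$ lie in $\cR^*\cup\sigma\widetilde\cP_+\cup\sigma I$.
\item[H2] $R^{\sQ}_{g,n+1}$ is anti-invariant in $p_0$.
\item[H3] $R^{\sQ}_{g,n+1}$ is holomorphic at $\cR$.
\end{description}

\begin{thm}\label{thm:hyp}
Assume that $\omega_{0,1}$ does not vanish at a ramification point over $x=\infty$.
\begin{enumerate}
\item There are multidifferentials satisfying {\bf H1} and {\bf H2} such that $R^{\sQ}_{g,n+1}$ has a pole of order at most $\max(0,s-3)$ at each ramification point.
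\item The conditions {\bf H1}--{\bf H3} have a solution if and only if there is no cusp.
\end{enumerate}
\end{thm}

The assumption can be arranged by a M\"obius transformation of $x$. We make it because $Q_{\frac12,2}$ is not M\"obius covariant. When there is no cusp, the solution is unique and is given by the recursion formula of \cite[Theorem 2.8]{Osu23}.

\begin{proof}
(1) Identify $\hS$ with $\Sigma$ by $p\mapsto(p,\sigma p)$. Take $S=x(\cR\cup\widetilde\cP_+)$, with the coordinates $x-a$ or $1/x$, and put $G_{\frac12,1}=(\omega_{\frac12,1},-\omega_{\frac12,1})$. Order the fibre of $p\in\widetilde\cP_+$ as $(p,\sigma p)$, and let $\lambda_p=-\lambda_{\sigma p}$ be the residue of $G^1_{\frac12,1}$ at $p$ in the local coordinate. At a ramification point $s$ is odd. We take $\lambda=0$ if $s\geq3$, and $\lambda=(0,\sQ)$ if $s=1$. Then \eqref{fuchs} holds.

Consider the field
\[
W:=-U_2+\tfrac{\epsilon}{2}\partial U_1=-J_1J_2+\tfrac{\epsilon}{2}\partial(J_1-J_2),
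\]
which transforms as a quadratic differential under M\"obius maps. At a ramification point, and apart from type $(0,1)$, condition {\bf L2} says that the correlators of $U_1$ and $x^{n_2}W$ are holomorphic, where $n_2=\max(0,\frac{3-s}{2})$. Since $\cum{U_1}_{\frac12}=0$ and $\cum{W}_{\frac12}dx^2=\sQ\,\omega_{0,1}\eta$, our $G_{\frac12,1}$ solves its loop equations.

Take the refined topological recursion with these data. The trace of a stable $G_{g,n}$ in any argument is a holomorphic differential on $\bP^1$, so it vanishes. Thus changing an index from $1$ to $2$ only changes the sign. Moreover,
\[
G^{21}_{0,2}=-\omega_{0,2},\qquad G^{11}_{0,2}=\omega_{0,2}+\frac{dx_0\,dx_1}{(x_0-x_1)^2}.
\]
Expanding the correlator, we find for stable types that
\[
\frac{Q_{g,n+1}}{dx_0^2\,dx_1\cdots dx_n}=\cum{WJ_1\cdots J_1}_g+\frac{\sQ\,\delta_{g,\frac12}\delta_{n,1}}{(x_0-x_1)^3}.
\]
So {\bf L1} gives {\bf H2}. At a ramification point, {\bf L2} gives $Q_{g,n+1}=O(x^{-n_2})dx^2$. The last term obeys this bound as well. Indeed, as a quadratic differential in $x_0$ it is holomorphic at finite points of $S$ and has a simple pole at $\infty$, and $n_2\geq1$ at a ramification point over $\infty$ by assumption. Dividing by $\omega_{0,1}$ gives the stated pole order.

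By {\bf L2}, the stable $\omega_{g,n}$ have no pole at $\widetilde\cP_+$. By Appendix \ref{app:ineff} they have none at $\cR\setminus\cR^*$. The rest of {\bf H1} is Corollary \ref{cor:omega} and Theorem \ref{thm:norm}.

(2) If there is no cusp, then (1) gives {\bf H3}. Conversely, suppose that {\bf H1}--{\bf H3} hold and that $s\geq5$ at some ramification point. We repeat the standard unrefined computation (cf.\ \cite{BBCCN24}). We have
\[
\omega_{0,3}=R^{\sQ}_{0,3}+\frac{B(p_0,p_1)B(\sigma p_0,p_2)+B(\sigma p_0,p_1)B(p_0,p_2)}{2\omega_{0,1}(p_0)}.
\]
This is anti-invariant in $p_0$ and regular at $p_0=p_j$, hence regular at $p_0=\sigma p_j$. It therefore has a Laurent expansion in all three variables at the cusp.

Choose $z$ so that $\sigma^*z=-z$ and $2\omega_{0,1}=z^{s-1}dz$. For positive odd $i,j,k$ with $i+j+k=s$, the coefficient of $z_0^{-k-1}z_1^{-i-1}z_2^{-j-1}$ is $-2ij$. The triples $(k,i,j)=(s-2,1,1)$ and $(1,s-2,1)$ give different values, which contradicts symmetry.
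\end{proof}

\begin{rem}
In this setting \eqref{LLE} says that $\omega_{g,1}(p)+\omega_{g,1}(\sigma p)$ is exact for $g\geq1$. A direct proof of this was asked for in \cite[Appendix A.2.2]{Osu23}.
\end{rem}

\begin{rem}
For the cusp $x=z^2$, $y=z^3$ we have $\delta=1$ and $V=\bC\,dz/z^2$. The first stable level is
\begin{align*}
\omega_{0,3}&=-\frac12\Big(\frac1{z_1^2}+\frac1{z_2^2}+\frac1{z_3^2}\Big)\frac{dz_1dz_2dz_3}{z_1^2z_2^2z_3^2},\qquad
\omega_{1,1}=-\frac{1+21\sQ^2}{16}\,\frac{dz}{z^6},\\
\omega_{\frac12,2}&=\frac{\sQ}{4}\,d_1d_2\Big(\frac{1}{z_1^2z_2^2(z_1+z_2)}+\frac1{z_1^4z_2}+\frac1{z_1z_2^4}\Big).
\end{align*}
The other solutions at this level differ from these by multiples of $\prod_jdz_j/z_j^2$.
\end{rem}

\appendix
\section{Computational Details}\label{sec:app}

\subsection{The defect}

We prove Lemma \ref{lem:E}. First,
\begin{equation}\label{ineq}
k-n_k\leq\lfloor(k-1)s/e\rfloor+1\qquad(1\leq k\leq e).
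\end{equation}
In the wild case this is an equality. In the tame case the heights lie in $\{1,\dots,s\}$ and occur with non-increasing multiplicities. So for $j\leq s$, at least $je/s$ of them are at most $j$. If $j$ is the right-hand side of \eqref{ineq}, then $je/s>k-1$, whence $h_k\leq j$.

We measure orders in $x$. Then $x(y-q)$ has order at least $s/e$, and $xv/dx$ has positive order for holomorphic $v$. So the variation of $x^k\mathsf e_k(q-J)$ in the direction $v$ has order greater than $(k-1)s/e$. This order is an integer, so \eqref{Xcl} and \eqref{ineq} give $v\in E_b$. In particular $G_{0,2}$ satisfies {\bf L2}.

For $G_{0,1}$ the same estimate applies at a tame point, while $\cum{X_{b,k}}_0=0$ at a wild point. Conditions {\bf L0} and {\bf L1} are clear for both correlators. The statement on traces is the case $k=1$ of the definition of $E_b$.

The codimension is the order of the determinant of $(\D X_{b,k})_k$ on the basis $z^jdz$, $0\leq j<e$. Up to a constant, this determinant is the product of $x^{\sum n_k}$, the Vandermonde determinant of the $e$ values of $y$, and $\prod_jz^{j+1-e}$. Its order is
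\[
\sum_kn_k+\frac{(e-1)(s-e)+\iota}{2}-\frac{e-1}{2}.
\]
In the tame case $2\sum_kn_k=e^2-\sum_im_i^2=e^2-(e-e')s-e'^2$. In the wild case $2\sum_kn_k=(e-1)(e-s)+e-\gcd(e,s)$. Substituting gives \eqref{defect}.

\subsection{Closure of the operator product}

We prove Lemma \ref{lem:closure}. The input is the following theorem \cite{FL88,AM17}. For every $\sQ$ and any number of factors, the $\bC[\hbar^{\pm1}]$-span of the normally ordered monomials in the $\partial^mU_k$, taken in a fixed order, is closed under the OPE. It is often stated for the contraction $\delta_{ij}-1/r$. Our form follows by adding one independent free boson to all the $J_i$.

At $\hbar=0$ the $\partial^mU_k$ are algebraically independent. So an element of the span that is polynomial in $\hbar$ has coefficients polynomial in $\hbar$. This proves the first statement.

Now consider $L_b$, and drop the subscript $b$. The substitution $J\mapsto J+q$ preserves Wick products, so we may assume $q=0$. The field $X_k$ is $x^{n_k}U_k$ plus a linear combination of the $U_l$ with $l<k$. Give $\partial^mU_k$ the weight $k+m$. By induction on the weight, the normally ordered monomials $M$ in the $\partial^mX_k$ form another basis, once meromorphic coefficients are allowed. Thus the OPE of $X_k$ and $X_l$ has
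\begin{equation}\label{fM}
O_t=\sum_Mf_M\,M,
\end{equation}
with $f_M$ meromorphic in $x$ and polynomial in $\hbar$. We must show that $f_M$ has no pole at $x=0$.

\subsubsection{Tame points}

Replace $\hbar\lambda_{b,i}$ by independent indeterminates $\Lambda_i$. Then $f_M\in\bC[x^{\pm1},\hbar,\Lambda]$, so it suffices to treat this case. For $j=m_1+\dots+m_{i-1}+l+1$ with $0\leq l<m_i$, write
\[
J_j=\frac{\Lambda_i+(l-j+1)\epsilon}{x}+H_{i,l}.
\]
The $H_{i,l}$ have the same contractions as the $J_j$. Moving the powers of $x$ through the factors gives
\[
x^eL_b=\cdots M_2M_1,\qquad M_i=(\theta-\Lambda_i-(m_i-1)\epsilon-xH_{i,m_i-1})\cdots(\theta-\Lambda_i-xH_{i,0}).
\]

We claim that $X_k$ is a polynomial in $x$, $\epsilon$, $\Lambda$ and the $\partial^mH$. To see this, give $\epsilon$ and $\Lambda$ generic numerical values and let the $H$ be arbitrary polynomials in $x$. Let $\cO$ denote the holomorphic germs at $0$. Every factor preserves each space $x^c\cO$, and the factor containing $H_{i,l}$ maps $x^{\Lambda_i/\epsilon+l}\cO$ into $x^{\Lambda_i/\epsilon+l+1}\cO$. So $x^eL_b$ maps $x^{\Lambda_i/\epsilon}\cO$ into $x^{\Lambda_i/\epsilon+m_i}\cO$.

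Write $x^eL_b=\sum_{j\geq0}x^jP_j(\theta)$. It follows that $P_j(\Lambda_i+l\epsilon)=0$ for $l+j<m_i$. In other words, $\prod_{h_t>j}(\theta-\nu_t)$ divides $P_j$. Now $P_0=\prod_t(\theta-\nu_t)$, and $\deg P_j<e$ for $j\geq1$. Hence each such $P_j$ is a combination of the $\prod_{t>k}(\theta-\nu_t)$ with $h_k\leq j$. So $X_k$ is regular at $0$ for all $H$, which proves the claim. By Wick's theorem, $O_t$ and all $M$ are then polynomials in $x$, $\hbar$, $\Lambda$ and the $\partial^mH$.

Next set $\hbar=0$, so that $\theta$ becomes a commuting variable. Put $\theta=\Lambda_i+xY$ in \eqref{tame}. Every term on the right is divisible by $x^{m_i}$. Dividing by this power and setting $x=0$ shows that
\[
\prod_{i'\neq i}(\Lambda_i-\Lambda_{i'})^{m_{i'}}\prod_l(Y-H_{i,l})
\]
is an affine function of the $X_k|_{x=\hbar=0}$. As $i$ varies, the coefficients of these polynomials in $Y$ give $e$ algebraically independent functions of $H$. So the $X_k|_{x=\hbar=0}$ have non-zero Jacobian, and the $(\partial^mX_k)|_{x=\hbar=0}$ are algebraically independent over $\bC(\Lambda)$.

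Suppose that some $f_M$ has a pole. Take the most singular power of $x$ in \eqref{fM}, and then the lowest power of $\hbar$. The result is a non-trivial polynomial relation among the $(\partial^mX_k)|_{x=\hbar=0}$, a contradiction.

\subsubsection{Wild points}

Define a degree by $\deg\partial^mJ_j=\alpha+m$, $\deg\hbar=0$, and $\deg f=-\ord_xf$ for functions of $x$. Let $\bar y_j=\mathrm{const}\cdot x^{-\alpha}$ be the leading terms of the $e$ values of $y$. Since $\alpha>1$, the field $X_k$ has degree $\gamma_k:=k\alpha-n_k$ and leading part
\[
\bar X_k=(-1)^kx^{n_k}\big(\mathsf e_k(J)-\mathsf e_k(\bar y)\big),\qquad 0<\alpha-1<\gamma_k\leq\alpha.
\]

Give $x_1-x_2$ the degree $-1$. Each contraction then lowers the degree by $2(\alpha-1)$. So the leading part of $M$ is the corresponding ordinary monomial in the $\partial^m\bar X_k$. These are algebraically independent over $\bC(x,\hbar)$, and no leading terms cancel in \eqref{fM}. Hence
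\[
\deg f_M+\deg M\leq\deg O_t\leq\gamma_k+\gamma_l-2(\alpha-1)-t\leq2-t.
\]
Since $\deg f_M$ is an integer, a pole is possible only if $t=1$, $M=1$ and $\gamma_k=\gamma_l=\alpha$.

In that case the polar term of $f_1$ is the degree-one part of $O_1$ evaluated at $J=\bar y$, where all the $\partial^m\bar X_k$ vanish. This part comes from a single contraction, and equals
\[
\sum_j\partial\Big(\frac{\partial\bar X_k}{\partial J_j}\Big)\frac{\partial\bar X_l}{\partial J_j}.
\]
At $J=\bar y$, the function $\partial\bar X_k/\partial J_j$ is homogeneous of degree $\gamma_k-\alpha=0$, hence constant. So the polar term vanishes.

\subsection{Ineffective ramification points}\label{app:ineff}

In the setting of Section \ref{sec:hyp}, let $x=z^2$ at a ramification point with $s\leq-1$. We show that the stable $\omega_{g,n}$ have no pole there (cf.\ \cite[Appendix A.2.1]{Osu23}).

Place $k$ arguments near $z=0$ and keep the others generic. Define the \emph{order} of a multidifferential as its order in $u$ under $z_j\mapsto uz_j$, $1\leq j\leq k$, where each $dz_j$ counts $1$. We claim that a stable $\omega_{g,n}$ has order at least $1$ for every $k\geq1$. The case $k=1$ is the desired statement. We use induction on the level, and then on $k$.

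Let $\mathsf Q$ be the multidifferential $\cum{WJ_1\cdots J_1}_g$, quadratic in $p_1$, and write
\[
\mathsf Q=2\omega_{0,1}(p_1)\,\omega_{g,n}+\mathrm{Rec}.
\]
The correlators $G_{0,2}$ and $G_{\frac12,1}$ have order at least $0$. Products and the operator $dx\,d(\,\cdot\,/dx)$ preserve this bound. So does restriction to a diagonal, because the denominators of stable correlators are products of the homogeneous factors $z_j$ and $z_j+z_l$. By induction, $\mathrm{Rec}$ has order at least $0$.

By {\bf L1} and {\bf L2}, on a fixed disc in $x_1$ we can write
\[
\mathsf Q=x_1^{-n_2}\Big(\mathsf H+\sum_{j=2}^k\mathsf P_j\Big)dx_1^2,
\]
where $\mathsf P_j$ is the polar part at $x_1=x_j$ and $\mathsf H$ is holomorphic in $x_1$. The polar part $\mathsf P_j$ is read off from $\mathrm{Rec}$ at $z_1=z_j$, so its contribution to $\mathsf Q$ has order at least $0$. The term $\mathsf H$ is a Cauchy integral over the boundary of the disc. There only $k-1$ arguments are near $0$, so $\mathsf H$ has order at least $0$ as well.

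Finally, $1/\omega_{0,1}$ has order $-s\geq1$, and $x^{-n_2}dx^2/\omega_{0,1}$ has order $1$. Hence $\omega_{g,n}=(\mathsf Q-\mathrm{Rec})/2\omega_{0,1}$ has order at least $1$.

\end{document}
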